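\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\two}{\{-1,1\}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\title{Non-separable $L^p$ spaces without unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite measure, and let $1<p<\infty$, $p\neq2$. Enflo and
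Rosenthal showed in 1973 that $L^p(\mu)$ has no unconditional basis when its
density is at least $\aleph_\om$. We prove that $\aleph_\om$ can be replaced
by $\aleph_2$ in the model obtained by collapsing a weakly compact cardinal to
$\aleph_2$. It is therefore consistent, relative to such a cardinal, that no
such space of density greater than the continuum is isomorphic to a purely
atomic Banach lattice.
\end{abstract}

\maketitle

\section{Introduction}

A function space over a non-atomic measure may be isomorphic to a sequence
space. Leung \cite{L1} found that $L^{p,\infty}[0,1]$ is isomorphic to
$\ell^{p,\infty}$, and he proved in \cite{L2} that a non-atomic weak $L^p$
space is isomorphic to an atomic one only when the measure is essentially
separable and $\si$-finite. For the spaces $L^p(\mu)$, $1<p<\infty$, $p\ne2$,
there is an older question of the same kind, in which all purely atomic Banach
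lattices are allowed to compete. It amounts to asking when $L^p(\mu)$ has an
unconditional basis. The Haar system settles the separable case. Enflo and
Rosenthal \cite{ER} proved that if $\mu$ is finite and $L^p(\mu)$ has density
at least $\aleph_\om$, then it does not even embed into a space with an
unconditional basis. Their proof depends on a combinatorial lemma which fails
below $\aleph_\om$, and they left the smaller densities as a problem; see
\cite[\S1]{JS} and \cite[Problem 1.1]{R}. We show here that consistently there
is no unconditional basis at any density from $\aleph_2$ on.

The statement requires a few terms. A subset of $\om_2$ is {\em large}\/ if it
has cardinality $\aleph_2$. For $1\le L\le\om$, a {\em tree of height}\/ $L$
is a non-empty set $T$ of finite sequences in $\om_2$, of length at most $L$,
which is closed under initial segments, and in which every sequence of length
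less than $L$ has $\aleph_2$ one-term extensions. A {\em subtree}\/ of $T$ is
a tree of the same height contained in $T$. A {\em branch}\/ of $T$ is a
sequence $b=(b(l))_{l<L}$ whose finite initial segments $b|l$ all lie in $T$.
Consider the following partition principle.

\begin{itemize}
\item[$(*)$] Let $T$ be a tree of height $\om$, and let
$c_\al:\al^{<\om}\to\R$ be given for each $\al<\om_2$. Then there are a
subtree $T'$ of $T$ and a real sequence $(a_l)$ such that for every branch $b$
of $T'$, some $\al<\om_2$ exceeds all the terms of $b$ and satisfies
$c_\al(b|l)=a_l$ for all $l$.
\end{itemize}

\begin{thm}\label{main}
Assume $(*)$, and let $1<p<\infty$, $p\ne2$.
\begin{enumerate}
\item If $\mu$ is a finite measure and $L^p(\mu)$ has density at least
$\aleph_2$, then $L^p(\mu)$ has no unconditional basis.
\item More generally, let $\mu$ be any measure, and let $X$ be a complemented
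subspace of $L^p(\mu)$ which contains a complemented isomorphic copy of
$L^p(\two^{\om_2})$. Then $X$ has no unconditional basis.
\end{enumerate}
If {\rm ZFC} is consistent with the existence of a weakly compact cardinal,
then it is consistent with $(*)$ together with the continuum hypothesis.
\end{thm}

We know of no earlier result which excludes an unconditional basis of
$L^p(\mu)$ at a density below $\aleph_\om$. Unlike the theorem of Enflo and
Rosenthal, ours is a consistency result, and it does not exclude embeddings
into arbitrary spaces with unconditional bases. It says nothing about density
$\aleph_1$. On the set-theoretic side, the nearest result is that of Notaro
\cite{N}: after a Mahlo cardinal is collapsed to $\aleph_2$, there is no
lattice of breadth $3$ and cardinality $\aleph_2$ whose principal ideals are
finite. This answers a question of Ditor \cite{D}. We extract from an
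unconditional basis a structure which resembles such a lattice. However, its
breadth is not prescribed, and its relations hold only approximately. Most of
the work goes into keeping the errors from accumulating.

Scalars are real, and we use \cite{LT} for Banach lattices and the
inequalities of Khinchine and Kahane. A family $(x_i)_{i\in I}$ is an {\em
unconditional basis}\/ of $X$ if each element of $X$ has a unique
unconditionally convergent expansion $\sum a_ix_i$. We write $a\sim b$ when
$a/b$ is bounded above and below by positive constants, and $\Ex$ for the
average over independent random signs. A finite tuple is often identified with
the set of its entries.

\section{Proof of the Main Theorem}

Put $\Delta=\two^{\om_2}$, and let $P$ be the usual product probability on
$\Delta$. For a finite set $F\subseteq\om_2$, an {\em $F$-cell}\/ is a subset
of $\Delta$ obtained by prescribing the coordinates in $F$. If $\nu$ is a
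finitely additive probability on the clopen subsets of $\Delta$, let
\[ e_\nu(F)=1-\max\{\nu(\si):\si\text{ is an $F$-cell}\}. \]
Thus $e_\nu(F)$ is small when $\nu$ nearly determines the coordinates in $F$.
The function $e_\nu$ is increasing and subadditive, and $e_\nu(\emptyset)=0$.

Suppose that we are given a space $L^s(\mu)$, $1<s<\infty$, and a set $\cM$,
each element $\nu$ of which carries two objects: a probability as above, also
called $\nu$, and a positive linear functional $\la\cdot,\nu\ra$ on
$L^s(\mu)$. A non-negative $g\in L^s(\mu)$ {\em dominates}\/ a function
$\phi:\cM\to[0,\infty)$ if $\la g,\nu\ra\ge\phi(\nu)$ for all $\nu$. The {\em
capacity}\/ of $\phi$ is
\[ \cp\phi=\inf\{\|g\|_s: g\text{ dominates }\phi\}. \]
Subsets of $\cM$ are identified with their characteristic functions. This is a
form of Fuglede's modulus \cite{F}. Capacity is increasing and sublinear, and
taking the maximum of two dominating functions shows that $(\cp)^s$ is
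subadditive on sets. We abbreviate $\{\nu\in\cM:e_\nu(F)=0\}$ to $\{e(F)=0\}$,
and similarly for other conditions.

We call $\cM$ a {\em localizing system}\/ if it has the following properties.
\begin{itemize}
\item[(L1)] For each $\nu\in\cM$, only finitely many $\xi<\om_2$ satisfy
$e_\nu(\xi)\le\frac14$.
\item[(L2)] $\cp\cM\le1$, and there is $c>0$ such that $\cp\{e(F)=0\}\ge c$
for all finite $F\subseteq\om_2$.
\item[(L3)] For $0<\theta\le1$ there is a positive integer $m=m(\theta)$ such
that, whenever $S_1,\dots,S_m$ are finite subsets of $\om_2$, one of the sets
\[ \cE_k=\Bigl\{e\Bigl(\bigcup_{l\ne k}S_l\Bigr)\le\frac12,\
 e\Bigl(\bigcup_{l\le k}S_l\Bigr)>e\Bigl(\bigcup_{l<k}S_l\Bigr)+\theta\Bigr\},
 \quad 1\le k\le m, \]
has capacity less than $\theta$.
\end{itemize}

The main theorem rests on the next three results, which are proved in
Sections 3, 4 and 5 respectively. The first uses no axioms beyond ZFC.

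\begin{thm}\label{basis}
Let $2<p<\infty$. Suppose that a complemented subspace $X$ of some $L^p(\mu)$
has an unconditional basis, and that $L^p(\Delta)$ embeds into $X$. Then there
is a localizing system.
\end{thm}

\begin{thm}\label{none}
If $(*)$ holds, there is no localizing system.
\end{thm}

\begin{thm}\label{levy}
Let $\kappa$ be weakly compact, and let $G$ be generic for the L\'evy collapse
$\Col(\om_1,{<}\kappa)$. Then $(*)$ and the continuum hypothesis hold in
$V[G]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
For $p>2$, statement (2) follows from Theorems \ref{basis} and \ref{none}. If
$p<2$, then $X^*$ is isomorphic to a space satisfying the hypotheses of (2)
for the conjugate exponent. As $X$ is reflexive, an unconditional basis of $X$
would yield one of $X^*$. So (2) holds in this case too.

Now let $\mu$ be as in (1). By Maharam's theorem \cite[\S14]{La}, the measure
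space splits into countably many pieces, each of which is an atom or has, after
normalization, the measure algebra of some $\two^\lambda$. The density of
$L^p(\mu)$ forces one of the cardinals $\lambda$ to be at least $\aleph_2$.
Restriction to that piece, followed by a conditional expectation, projects
$L^p(\mu)$ onto a copy of $L^p(\Delta)$. Hence (1) follows from (2). The last
assertion is given by Theorem \ref{levy}.
\end{proof}

\section{The space $L^p(\two^{\om_2})$}

In this section we prove Theorem \ref{basis}. For the Haar system, the natural
measures $\nu$ would be the uniform distributions on the supports of the Haar
functions. The vectors of an arbitrary basis need bear no relation to the
coordinates, so a connection between the two has to be constructed.

Let $r=p/2$, and let $s$ be the exponent conjugate to $r$. Let $(x_i)_{i\in
I}$ be an unconditional basis of $X$, and let $J:L^p(\Delta)\to X$ be an
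embedding. Composing the coefficient functionals with a projection onto $X$,
we regard them as functions $x_i^*\in L^{p'}(\mu)$. There is a constant $C$
such that all the finite sums $\sum\pm x_i^*\otimes x_i$ have norm at most $C$
on $L^p(\mu)$. In particular,
\[ 1\le\int|x_ix_i^*|\,d\mu\le C. \]
For $I'\subseteq I$, let $\cC(I')\subseteq L^r(\mu)$ consist of the finite
linear combinations of $(x_i^2)_{i\in I'}$ with non-negative coefficients.

The first lemma extends to complemented unconditional families an inequality
familiar for dyadic cubes \cite{FJ}.

\begin{lem}\label{piece}
Let $i_1,\dots,i_N\in I$, with repetitions allowed, and let $a_n\ge0$. If
$\int_{E_n}|x_{i_n}x_{i_n}^*|\,d\mu\ge\delta>0$ for each $n$, then
\[ \Bigl\|\sum a_nx_{i_n}^2\Bigr\|_r\le
 C^2\delta^{-2}\Bigl\|\sum a_nx_{i_n}^2\chi_{E_n}\Bigr\|_r. \]
\end{lem}

\begin{proof}
Put $f_n=a_n^{1/2}|x_{i_n}|(\sgn x_{i_n}^*)\chi_{E_n}$, so that
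$x_{i_n}^*(f_n)\ge\delta a_n^{1/2}$. Let $R_\ep=\sum\ep_ix_i^*\otimes x_i$,
where $i$ runs over the set $\{i_1,\dots,i_N\}$ and $\ep_i=\pm1$. Then
\[ x_{i_n}^*(f_n)x_{i_n}=\Ex\,R_\ep(\ep_{i_n}f_n). \]
By the Marcinkiewicz--Zygmund theorem, $R_\ep$ acts coordinatewise on
$L^p(\mu;\ell^2)$ with norm at most $C$. Therefore
$\|(x_{i_n}^*(f_n)x_{i_n})_n\|\le C\|(f_n)_n\|$ in that space. Squaring gives
the result.
\end{proof}

We next take a weak limit of square functions, a device which goes back to
\cite{JMST}.

\begin{lem}\label{Q}
There is a finitely additive map $Q$ from the clopen subsets of $\Delta$ into
the norm closure of $\cC(I)$ such that $\|Q(A)\|_r^r\sim P(A)$.
\end{lem}

\begin{proof}
For $f\in L^p(\Delta)$, let $U(f)=\sum_ix_i^*(Jf)^2x_i^2$. Unconditionality
and Khinchine's inequality give $\|U(f)\|_r^r\sim\|f\|_p^p$. In particular the
series converges in $L^r(\mu)$. Using Khinchine's inequality again, first for
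scalars and then pointwise for vectors in $\ell^2(I)$, we obtain for every
finite sequence $(f_n)$
\begin{equation}\label{square}
\begin{split}
\Bigl\|\sum f_n^2\Bigr\|_r^r&\sim\Ex\Bigl\|\sum\ep_nf_n\Bigr\|_p^p\\
&\sim\int\Ex\,U\Bigl(\sum\ep_nf_n\Bigr)^r d\mu
\sim\Bigl\|\sum U(f_n)\Bigr\|_r^r.
\end{split}
\end{equation}
For finite $F\subseteq\om_2$, let $Q_F(A)$ be the sum of $U(\chi_\si)$ over
the $F$-cells $\si\subseteq A$. Let $Q(A)$ be the weak limit of $Q_F(A)$ along
a fixed ultrafilter containing all the sets $\{F:F\supseteq F_0\}$. Then $Q$
is finitely additive. By Mazur's theorem, $Q(A)$ is a norm limit of convex
combinations of functions $Q_F(A)$ for which $A$ is a union of $F$-cells. Each
such combination has the form $\sum U(f_n)$ with $\sum f_n^2=\chi_A$. Now
apply (\ref{square}).
\end{proof}

Put $h=Q(\Delta)$. Multiplying $Q$ by a constant, we assume that $\|h\|_r=1$.
For $i\in I$ and clopen $A\subseteq\Delta$, define
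\[ \rho_i(A)=\int_{\{h>0\}}|x_ix_i^*|\,\frac{Q(A)}{h}\,d\mu,\qquad
 \beta_i=\int x_i^2h^{r-1}\,d\mu. \]
Each $\rho_i$ is a finitely additive measure, and $\beta_i>0$ if
$\rho_i\ne0$.

\begin{lem}\label{disj}
For each $\delta>0$ there is $K(\delta)<\infty$ with the following property.
If $A_1,\dots,A_N$ are disjoint clopen sets, and
$u_k\in\cC(\{i:\rho_i(A_k)\ge\delta\})$, then
$\|\sum u_k\|_r^r\le K(\delta)\sum\|u_k\|_r^r$.
\end{lem}

\begin{proof}
Let $E_k=\{Q(A_k)>\delta h/(2C)\}$. If $\rho_i(A_k)\ge\delta$, then
$\int_{E_k}|x_ix_i^*|\,d\mu\ge\delta/2$. By Lemma \ref{piece},
$\|\sum u_k\|_r\le4C^2\delta^{-2}\|\sum u_k\chi_{E_k}\|_r$. Since
$\sum Q(A_k)\le h$, almost every point lies in at most $2C/\delta$ of the sets
$E_k$. Hence $(\sum u_k\chi_{E_k})^r\le(2C/\delta)^{r-1}\sum u_k^r$.
\end{proof}

\begin{lem}\label{fine}
There are $c_0,c>0$ with the following property. For every finite
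$F\subseteq\om_2$, let $I_F$ be the set of $i$ such that $\rho_i(\si)\ge c_0$
for some $F$-cell $\si$. Then some $u\in\cC(I_F)$ satisfies $\|u\|_r\le2$ and
$\int uh^{r-1}\,d\mu\ge2c$.
\end{lem}

\begin{proof}
Choose $a>0$ so that $\|Q(A)\|_r^r\ge aP(A)$ for all $A$, and let $\eta>0$.
For each $F$-cell $\si$, put $E_\si=\{Q(\si)\le\eta h\}$. Then
\[ \sum_\si\|Q(\si)\chi_{E_\si}\|_r^r\le
 \eta^{r-1}\sum_\si\int Q(\si)h^{r-1}\,d\mu=\eta^{r-1}. \]
Approximate each $Q(\si)$ by $q_\si\in\cC(I)$ so closely that $q=\sum q_\si$
satisfies $\|q\|_r\le2$ and $\|q^{r-1}-h^{r-1}\|_s\le\eta$, while
\[ \sum_\si\|q_\si\|_r^r\ge\frac a2,\qquad
 \sum_\si\|q_\si\chi_{E_\si}\|_r^r\le2\eta^{r-1}. \]
Write $q_\si=u_\si+u'_\si$, where $u'_\si$ collects the terms whose indices
satisfy $\int_{E_\si}|x_ix_i^*|\,d\mu\ge\frac12$. For an index $i$ occurring
in $u_\si$, the integral of $|x_ix_i^*|$ over the complement of $E_\si$ is at
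least $\frac12$, and so $\rho_i(\si)\ge\eta/2$. Lemma \ref{piece} gives
$\sum\|u'_\si\|_r^r\le2(4C^2)^r\eta^{r-1}$. Hence we can fix $\eta\le a/16$,
independently of $F$, so that $\sum\|u_\si\|_r^r\ge a/4$. Let $u=\sum u_\si$.
As $u_\si\le u\le q$,
\[ \int uh^{r-1}\,d\mu\ge\int uq^{r-1}\,d\mu-2\eta
 \ge\sum_\si\|u_\si\|_r^r-2\eta\ge\frac a8. \]
Take $c_0=\eta/2$ and $c=a/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $\cM$ be the set of pairs $\nu=(i,\si)$, where $i\in I$ and $\si$ is a
cell with $\rho_i(\si)\ge c_0$. Define
\[ \nu(A)=\frac{\rho_i(A\cap\si)}{\rho_i(\si)},\qquad
 \la g,\nu\ra=\frac1{\beta_i}\int gx_i^2\,d\mu. \]
Note that $\rho_i(A)\ge c_0\nu(A)$. For $\cE\subseteq\cM$, write $\cC(\cE)$
for $\cC(I')$, where $I'$ is the set of first coordinates of members of $\cE$.
Then
\begin{equation}\label{dual}
\cp\cE=\sup\Bigl\{\int uh^{r-1}\,d\mu: u\in\cC(\cE),\ \|u\|_r\le1\Bigr\}.
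\end{equation}
Indeed, denote the supremum by $M$. H\"older's inequality gives $\cp\cE\ge M$.
Conversely, if $\cE\ne\emptyset$, the convex hull of
$\{x_i^2/\beta_i:i\in I'\}$ is at distance at least $1/M$ from $0$. By the
Hahn--Banach theorem, some $g\in L^s(\mu)$ of norm at most $M$ is at least $1$
on this hull, and $|g|$ dominates $\cE$.

Property (L2) follows from (\ref{dual}) and Lemma \ref{fine}, because
$e_\nu(F)=0$ if $\nu=(i,\si)$ and $\si$ is an $F$-cell.

To prove (L1), observe that $P(A_N)\to0$ implies $\|Q(A_N)\|_r\to0$, and hence
$\nu(A_N)\to0$ by dominated convergence. Suppose that $e_\nu(\xi_l)\le\frac14$
for distinct $\xi_1,\xi_2,\dots$. For each $l$, the coordinate $\xi_l$ takes
some value $\ep_l$ with $\nu$-probability at least $\frac34$. Let $A_N$ be the
set of $t\in\Delta$ such that $t(\xi_l)\ne\ep_l$ for at most $3N/8$ indices
$l\le N$. Then $P(A_N)\to0$ by the law of large numbers, whereas
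$\nu(A_N)\ge\frac13$ by Markov's inequality. This is a contradiction.

It remains to prove (L3). Let $S_1,\dots,S_m$ be finite sets, and put
$\delta=\theta/16$. For each $l$, assign independent random signs to the
$S_l$-cells, thus obtaining a random function $w_l:\Delta\to\two$. For
$\ep\in\two^m$ and $1\le k\le m$, let
\begin{gather*}
A_\ep=\{w_l=\ep_l\text{ for all }l\},\qquad
B_{\ep,k}=\{w_l=\ep_l\text{ for }l<k,\ w_k\ne\ep_k\},\\
\cE_{\ep,k}=\{\nu:\nu(A_\ep)\ge\delta,\ \nu(B_{\ep,k})\ge\delta\},\qquad
\cE_k(w)=\bigcup_\ep\cE_{\ep,k}.
\end{gather*}
The sets $A_\ep$ are disjoint, and so are $B_{\ep,1},\dots,B_{\ep,m}$ for each
$\ep$. Let $K=K(c_0\delta)$. If $u_{\ep,k}\in\cC(\cE_{\ep,k})$, two
applications of Lemma \ref{disj} give
\[ \Bigl(\sum_{\ep,k}\int u_{\ep,k}h^{r-1}\,d\mu\Bigr)^r
 \le K\sum_\ep\Bigl\|\sum_ku_{\ep,k}\Bigr\|_r^r
 \le K^2\sum_{\ep,k}\|u_{\ep,k}\|_r^r. \]
By (\ref{dual}) and the duality of $\ell^r$ and $\ell^s$,
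\begin{equation}\label{pack}
\sum_k(\cp\cE_k(w))^s\le\sum_{\ep,k}(\cp\cE_{\ep,k})^s\le K^{2s/r}.
\end{equation}

Now let $\nu$ belong to the set $\cE_k$ of (L3). There is a
$(\bigcup_{l\ne k}S_l)$-cell $\tau$ with $\nu(\tau)\ge\frac12$. Let $\tau'$ be
the $(\bigcup_{l<k}S_l)$-cell containing it, and let $t=\nu(\tau')$. Since
$t\ge\frac12$, we have $t=1-e_\nu(\bigcup_{l<k}S_l)$. Therefore
$\nu(\tau'\cap\si)<t-\theta$ for every $S_k$-cell $\si$. With
$t_\pm=\nu(\tau'\cap\{w_k=\pm1\})$, this gives
\[ \Ex\,t_+t_-=\frac14\Bigl(t^2-\sum_\si\nu(\tau'\cap\si)^2\Bigr)
 \ge\frac{t\theta}4\ge2\delta. \]
So with probability at least $\delta$, both $t_+$ and $t_-$ are at least
$\delta$. When this happens, let $\ep_l$ be the value of $w_l$ on $\tau$ for
$l\ne k$, and choose $\ep_k$ so that $\nu(\tau\cap\{w_k=\ep_k\})\ge\frac14$.
Then $\nu\in\cE_{\ep,k}$. We have shown that
$\delta\chi_{\cE_k}\le\Ex\,\chi_{\cE_k(w)}$. Hence
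$\delta\cp\cE_k\le\Ex\cp\cE_k(w)$, and (\ref{pack}) and Jensen's inequality
yield
\[ \sum_{k=1}^m(\cp\cE_k)^s\le\delta^{-s}K^{2s/r}. \]
The right side is independent of $m$ and of the sets $S_l$, so (L3) follows.
\end{proof}

\section{Localizing systems}

We turn to Theorem \ref{none}. Fix a localizing system $\cM$, and put
$\theta=c/41$, where $c\le1$ is the constant in (L2). All norms in this
section are those of $L^s(\mu)$.

The first two lemmas say that a measure $\nu$ which nearly determines certain
coordinates must nearly determine certain others, unless it lies in a set of
small capacity. The principle $(*)$ will let us apply them alternately and
without end, in violation of (L1). The first lemma is an approximate form of
the usual argument for free sets.

\begin{lem}\label{up}
Let $B\subseteq\om_2$ and $0<\eta\le1$. There is $\g<\om_2$ with the following
property. For each $\al<\om_2$ there is a finite set $F_\al\subseteq\om_2$
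such that, for every $\xi\in B\cap\al$, some $t\subseteq B\cap\g$ with
$|t|\le m(\eta)$ satisfies
\begin{equation}\label{upset}
\cp\{e(F_\al)=0,\ e(t)\le\tfrac12,\ e(\xi)>\eta\}<\eta.
\end{equation}
\end{lem}

\begin{proof}
Suppose not, and let $m=m(\eta)$. Choose $\g_m<\g_{m-1}<\dots<\g_0$ so that
there is no suitable $F_\al$ when $\g=\g_k$ and $\al=\g_{k-1}$. Then choose
$\xi_1,\dots,\xi_m$ in turn, where $\xi_k\in B\cap\g_{k-1}$ witnesses that
$\{\xi_1,\dots,\xi_{k-1}\}$ is not suitable. Since
$\{\xi_{k+1},\dots,\xi_m\}\subseteq B\cap\g_k$, for every $k$ we have
\[ \cp\{e(\xi_1,\dots,\xi_{k-1})=0,\ e(\xi_{k+1},\dots,\xi_m)\le\tfrac12,\
 e(\xi_k)>\eta\}\ge\eta. \]
This contradicts (L3) for the sets $S_k=\{\xi_k\}$.
\end{proof}

An ultrafilter on a large set $B$ is {\em uniform}\/ if all its members are
large. Given such ultrafilters $\cU_1,\dots,\cU_n$, the phrase ``for almost
all $y\in B^n$'' means ``for $\cU_1$-almost all $y_1$, for $\cU_2$-almost all
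$y_2$, and so on''. This defines the product ultrafilter on $B^n$. Put
$\Phi(n)=n\,m(\theta/n)$.

\begin{lem}\label{down}
There are $n\ge1$, a finite set $F_*\subseteq\om_2$, and a large set $B$ with
the following property. If $S\subseteq B$, $|S|\le\Phi(n)$, and
$\cU_1,\dots,\cU_n$ are uniform ultrafilters on $B$, then for almost all
$y\in B^n$,
\begin{equation}\label{downset}
\cp\{e(F_*)=0,\ e(y)\le\tfrac14,\ e(S)>\theta\}<2\theta.
\end{equation}
\end{lem}

\begin{proof}
Let $m=m(\theta)$ and $N_m=1$. For $k=m,m-1,\dots,1$, define
\[ \eta_k=\theta/N_k,\qquad n_k=m(\eta_k),\qquad N_{k-1}=N_k+\Phi(n_k). \]
Suppose that the lemma is false. We construct large sets
$\om_2=B_0\supseteq\dots\supseteq B_m$, and sets $S_k\subseteq B_{k-1}$ with
$|S_k|\le\Phi(n_k)$, such that
\begin{equation}\label{indep}
\cp\{e(S_1\cup\dots\cup S_{k-1})=0,\ e(R)\le\tfrac12,\ e(S_k)>\theta\}
\ge\theta
\end{equation}
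whenever $R\subseteq B_k$ and $|R|\le N_k$. Taking
$R=S_{k+1}\cup\dots\cup S_m$ then contradicts (L3).

At step $k$, use the failure of the lemma for $n=n_k$,
$F_*=S_1\cup\dots\cup S_{k-1}$ and $B=B_{k-1}$. We obtain $S_k$ and
$\cU_1,\dots,\cU_n$ such that almost all $y$ satisfy
\begin{equation}\label{bad}
\cp\{e(F_*)=0,\ e(y)\le\tfrac14,\ e(S_k)>\theta\}\ge2\theta.
\end{equation}
Write $y_{<j}$ for $(y_l)_{l<j}$, and similarly for other ranges. By (L3),
there is $j\le n$ such that almost all $y$ also satisfy
\begin{equation}\label{dep}
\cp\{e(y_{\ne j})\le\tfrac12,\ e(y_{\le j})>e(y_{<j})+\eta_k\}<\eta_k.
\end{equation}
Thus we can fix $y_{<j}$ and $B_k\in\cU_j$ so that, for each $y_j\in B_k$,
both (\ref{bad}) and (\ref{dep}) hold for almost all $y_{>j}$.

It suffices to check (\ref{indep}) for non-empty $R$. Fix $y_{>j}$ so that
(\ref{bad}) and (\ref{dep}) hold for every choice of $y_j\in R$. Take the set
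in (\ref{bad}) for one such choice, and remove from it the sets in (\ref{dep})
for all of them. What remains has capacity at least
$2\theta-N_k\eta_k=\theta$. Let $\nu$ belong to it, and let $\tau$ be the
$y_{<j}$-cell with $\nu(\tau)\ge\frac34$. For each $\xi\in R$, some
$(y_{<j}\cup\{\xi\})$-cell has measure at least $\nu(\tau)-\eta_k>\frac14$,
and so is contained in $\tau$. The intersection of these cells has measure at
least $\frac34-\theta$. Hence $e_\nu(R)\le\frac12$, which proves
(\ref{indep}).
\end{proof}

Fix $n$, $F_*$ and $B$ as in Lemma \ref{down}, and let $\cS$ be the family of
subsets of $B$ with at most $\Phi(n)$ elements. For $y\in B^n$ and $S\in\cS$,
choose a function $g(y,S)$ of norm at most $2$ which dominates the set in
(\ref{downset}). We take $\|g(y,S)\|<2\theta$ whenever (\ref{downset}) holds.
Let $g_S$ be the weak limit of $g(y,S)$ along one fixed product of $n$ uniform
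ultrafilters on $B$. Then $g_S\ge0$ and $\|g_S\|\le2\theta$. For finite
$\cA\subseteq\cS$, put
\[ \cD(\cA)=\bigcup_{S\in\cA}
 \{\nu: e_\nu(F_*)=0,\ e_\nu(S)>\theta,\ \la g_S,\nu\ra<\tfrac14\}. \]
The point of introducing $g_S$ is that the following estimate does not
deteriorate as $\cA$ grows.

\begin{lem}\label{unif}
If $Y_1,\dots,Y_n\subseteq B$ are large and $\cA\subseteq\cS$ is finite, then
there is $y\in Y_1\times\dots\times Y_n$ such that
$\cp(\cD(\cA)\cap\{e(y)\le\frac14\})\le5\theta$.
\end{lem}

\begin{proof}
By Mazur's theorem, there is a finitely supported probability $\lambda$ on
$B^n$ such that
\[ d=\sum_{S\in\cA}\Bigl|g_S-\sum_z\lambda(z)g(z,S)\Bigr| \]
has norm at most $\theta/4$. Each $z\in B^n$, regarded as a set, belongs to
$\cS$. Applying Lemma \ref{down} with $Y_k\in\cU_k$, choose
$y\in Y_1\times\dots\times Y_n$ so that $\|g(y,z)\|<2\theta$ whenever
$\lambda(z)>0$. Then $g=2\sum_z\lambda(z)g(y,z)+4d$ has norm at most
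$5\theta$. We check that it dominates the set in question.

Suppose that $\nu\in\cD(\cA)$, as witnessed by $S$, that $e_\nu(y)\le\frac14$,
and that $\la g,\nu\ra<1$. If $e_\nu(z)>\theta$, then $\la g(y,z),\nu\ra\ge1$.
So these $z$ have total weight less than $\frac12$. Every other $z$ satisfies
$\la g(z,S),\nu\ra\ge1$. As $\la d,\nu\ra<\frac14$, it follows that
$\la g_S,\nu\ra>\frac14$, contrary to the choice of $S$.
\end{proof}

We shall make infinitely many choices of $y$, and must cover all the resulting
exceptional sets with one function of small norm. To this end we make nearly
optimal choices, in the following sense, and appeal to uniform convexity.

Let $b=(b_1,\dots,b_n)$ be an $n$-tuple of sequences in $B$ of the same
length, and write $b(l)=(b_1(l),\dots,b_n(l))$. For a finitely supported
probability $\lambda$ on the indices $l$, and a finite $\cA\subseteq\cS$,
define a function on $\cM$ by
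\[ \phi(b,\lambda,\cA)(\nu)=
 \chi_{\cD(\cA)}(\nu)\,\lambda\{l:e_\nu(b(l))\le\tfrac14\}. \]
It is affine in $\lambda$ and increasing in $\cA$. A {\em scheme}\/ $D$
consists of trees $T_1,\dots,T_n$ of the same finite height $L$, with terms in
$B$, and a probability $\lambda$ on $\{0,\dots,L-1\}$. Its {\em value}\/ is
\[ v(D)=\sup_{T'_1,\dots,T'_n}\ \sup_{\cA}\ \inf_b\ \cp\phi(b,\lambda,\cA), \]
where $T'_k$ runs over the subtrees of $T_k$, $\cA$ over the finite subsets of
$\cS$, and $b_k$ over the branches of $T'_k$. Let $v$ be the infimum of the
values of all schemes. Lemma \ref{unif}, applied to a scheme of height $1$,
shows that $v\le5\theta$. Since $L^s(\mu)$ is uniformly convex, there are
numbers $\theta\ge\delta_1\ge\delta_2\ge\dots>0$ such that
\begin{equation}\label{uc}
\|g\|,\|g'\|\le v+\delta_q\ \text{ and }\
\Bigl\|\frac{g+g'}2\Bigr\|\ge v-\delta_q
\ \text{ imply }\ \|g-g'\|\le2^{-q}\theta.
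\end{equation}

\begin{proof}[Proof of Theorem \ref{none}]
{\em Step 1. The use of $(*)$.}
Choose schemes $D_1,D_2,\dots$ with $v(D_j)\to v$. Divide $\om$ into
consecutive intervals $I_1,I_2,\dots$ whose lengths are their heights, and let
$\lambda_j$ be the probability of $D_j$, translated to $I_j$. For $k\le n$,
form a tree of height $\om$ by concatenating branches of the $k$th trees of
$D_1,D_2,\dots$. Delete the sequences with a repeated term, and call the
resulting tree $T_k$.

Apply Lemma \ref{up} to $B$ with $\eta=\theta/n$. For $\xi\in B\cap\al$, let
$t(\al,\xi)$ be the set it provides, and let $f(\al,\xi)$ be a function of
norm less than $\theta/n$ which dominates the set in (\ref{upset}). For
$\xi_0,\dots,\xi_l\in B\cap\al$, let $c_\al(\xi_0,\dots,\xi_l)$ record the set
$t(\al,\xi_l)$ and the seminorm
\[ (a_0,\dots,a_l)\mapsto\Bigl\|\sum_{i\le l}a_if(\al,\xi_i)\Bigr\| \]
on $\R^{l+1}$. As $|\g|\le\aleph_1$, there are at most $2^{\aleph_0}$ possible
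records, and we code them by real numbers. Define $c_\al$ arbitrarily on other
sequences.

Apply $(*)$ to each $T_k$, obtaining a subtree $T'_k$. Reading off the records
along any one of its branches, we find sets $t_{k,l}$ and functions $f_{k,l}$
with the following property. For every branch $b_k$ of $T'_k$ there is
$\al_k$, exceeding its terms, such that
\begin{equation}\label{homog}
t(\al_k,b_k(l))=t_{k,l}\quad\text{and}\quad
\Bigl\|\sum_ia_if(\al_k,b_k(i))\Bigr\|=\Bigl\|\sum_ia_if_{k,i}\Bigr\|
\end{equation}
for all $l$ and all finitely non-zero sequences $(a_i)$. Put
$S_l=t_{1,l}\cup\dots\cup t_{n,l}$. By the definition of $\Phi$, we have
$S_l\in\cS$.

\medskip
{\em Step 2. Averaging.}
Give $L^s(\mu)^{n+1}$ the sum norm, and for a finitely supported probability
$\pi$ on $\om$, let
\[ Z(\pi)=\sum_l\pi(l)\,(g_{S_l},f_{1,l},\dots,f_{n,l}). \]
The bounded sequence $(Z(\lambda_j))$ has a weakly convergent subsequence. Its
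limit lies in the closed convex hull of every tail of the sequence. Hence we
can divide $\om$ into consecutive finite intervals $L_1,L_2,\dots$, each a
union of intervals $I_j$, and find probabilities $\pi_q$ on $L_q$ such that
\begin{equation}\label{mazur}
\sum_q\|Z(\pi_{q+1})-Z(\pi_q)\|\le\theta,
\end{equation}
and such that $\pi_q$ is a convex combination of those $\lambda_j$ for which
$I_j\subseteq L_q$ and $v(D_j)<v+\delta_q$.

\medskip
{\em Step 3. The choice of branches.}
We construct branches $b_k$ of $T'_k$, and finite sets
$\cA_1\subseteq\cA_2\subseteq\dots\subseteq\cS$, such that for all $q\ge1$,
\begin{enumerate}
\item[(a)] $S_l\in\cA_q$ for every $l\in L_{q+1}$;
\item[(b)] $\cp\phi(b,\frac12(\pi_q+\pi_{q+1}),\cA_q)\ge v-\delta_q$;
\item[(c)] $\cp\phi(b,\pi_q,\cA_q)<v+\delta_q$.
\end{enumerate}
At the start of stage $q$, the terms $b_k(l)$, $l<\min L_q$, have been chosen.
For each $k$ we also have a tree of height $\om$ of permitted continuations,
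all of which stay in $T'_k$. Initially this tree is $T'_k$ itself.

Cut these $n$ trees off at the end of $L_{q+1}$. Together with the translate
of $\frac12(\pi_q+\pi_{q+1})$ they form a scheme, whose value is at least $v$.
So there are subtrees of them, and a finite set $\cA_q$, such that (b) holds
for every choice of branches through these subtrees. From now on we permit
only continuations which follow the subtrees. Enlarge $\cA_q$ so that it
contains its predecessors and satisfies (a). This preserves (b).

Now extend the sequences $b_k$ through the intervals $I_j\subseteq L_q$, one
after another. Each time, the permitted continuations through $I_j$ form
subtrees of the trees of $D_j$. If $v(D_j)<v+\delta_q$, we can therefore
choose them so that $\cp\phi(b,\lambda_j,\cA_q)<v+\delta_q$. Otherwise we take
any permitted continuations. The convexity of capacity gives (c), and stage
$q$ is complete.

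\medskip
{\em Step 4. The contradiction.}
By (c), choose $g_q$ dominating $\phi(b,\pi_q,\cA_q)$ with
$\|g_q\|<v+\delta_q$. Since $\cA_q\subseteq\cA_{q+1}$, the function
$\frac12(g_q+g_{q+1})$ dominates the function in (b). By (\ref{uc}),
$\|g_{q+1}-g_q\|\le2^{-q}\theta$. Also $\|g_1\|\le6\theta$.

Let $\al_1,\dots,\al_n$ be as in (\ref{homog}) for the branches just
constructed, and put
\[ u_l=4g_{S_l}+\sum_{k=1}^nf(\al_k,b_k(l)),\qquad
 h_q=\sum_l\pi_q(l)u_l. \]
Then $\|h_1\|\le9\theta$, and $\sum\|h_{q+1}-h_q\|\le4\theta$ by (\ref{homog})
and (\ref{mazur}). Thus
\[ H=g_1+h_1+\sum_q\bigl(|g_{q+1}-g_q|+|h_{q+1}-h_q|\bigr) \]
majorizes every $g_q$ and every $h_q$, and $\|2H\|\le40\theta<c$. Let $F$ be
the union of $F_*$, the sets $F_{\al_k}$, and the tuples $b(l)$, $l\in L_1$.
By (L2), $2H$ does not dominate $\{e(F)=0\}$. So there is $\nu\in\cM$ with
$e_\nu(F)=0$ and $\la H,\nu\ra<\frac12$. We claim that for every $q$,
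\begin{equation}\label{half}
\pi_q\{l:e_\nu(b(l))\le\tfrac14\}\ge\tfrac12.
\end{equation}

This holds for $q=1$ by the choice of $F$. Assume it for $q$. Then
$\nu\notin\cD(\cA_q)$, for otherwise $\la g_q,\nu\ra\ge\frac12$. Since
$\la h_{q+1},\nu\ra<\frac12$, the indices $l\in L_{q+1}$ with
$\la u_l,\nu\ra<1$ have $\pi_{q+1}$-measure at least $\frac12$. Consider such
an $l$. We have $S_l\in\cA_q$, $e_\nu(F_*)=0$ and
$\la g_{S_l},\nu\ra<\frac14$, so $e_\nu(S_l)\le\theta$. For each $k$, it
follows that $e_\nu(t(\al_k,b_k(l)))\le\frac12$. Moreover,
$e_\nu(F_{\al_k})=0$ and $\la f(\al_k,b_k(l)),\nu\ra<1$. By the choice of
$f$, this forces $e_\nu(b_k(l))\le\theta/n$. Hence
$e_\nu(b(l))\le\theta\le\frac14$, and (\ref{half}) holds for $q+1$.

The terms of $b_1$ are distinct. By (\ref{half}), infinitely many of them
satisfy $e_\nu(b_1(l))\le\frac14$. This contradicts (L1).
\end{proof}

\section{The principle $(*)$}

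We begin with a standard partition lemma of Namba type (see \cite{RS} for more
general results), whose short proof we include.

\begin{lem}\label{namba}
Assume the continuum hypothesis. If $T$ is a tree of height $\om$ and
$d:T\to\om_1$, then $T$ has a subtree on which $d(u)$ depends only on the
length $|u|$ of $u$.
\end{lem}

\begin{proof}
There are $\aleph_1$ sequences $x:\om\to\om_1$. For each of them, let $T_x$ be
the set of $u\in T$ such that $d(u|l)=x(l)$ for all $l\le|u|$. Remove from
$T_x$ the sequences having at most $\aleph_1$ one-term extensions in it, and
repeat this operation transfinitely until nothing more is removed. If some
$u\in T_x$ survives, then so do $\aleph_2$ of its one-term extensions. Hence,
if the empty sequence survives for some $x$, the sequences all of whose
initial segments survive form the required subtree.

Suppose that the empty sequence is removed for every $x$. If $u$ is removed
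from $T_x$ at some stage, then all but at most $\aleph_1$ of its one-term
extensions in $T_x$ are removed at earlier stages. We can therefore choose a
branch $b$ of $T$, one term at a time, so that for every $x$ and $l$ with
$b|(l+1)\in T_x$, the sequence $b|(l+1)$ is removed from $T_x$ earlier than
$b|l$. For $x=(d(b|l))_{l<\om}$, this gives an infinite decreasing sequence of
ordinals.
\end{proof}

We also need two facts about elementary embeddings; see \cite[\S\S9, 16]{C}.
First, let $\kappa$ be weakly compact, and let $M$ be a transitive model of
ZFC without the power set axiom which has cardinality $\kappa$, contains
$\kappa$, and is closed under sequences of length less than $\kappa$. Then
there is an elementary embedding $j:M\to N$ with critical point $\kappa$,
where $N$ is transitive and closed under such sequences. Second, if $G$ is
$\mathbb P$-generic over $M$, $G'$ is $j(\mathbb P)$-generic over $N$, and
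$j[G]\subseteq G'$, then $j$ extends to an elementary embedding of $M[G]$ into
$N[G']$.

\begin{proof}[Proof of Theorem \ref{levy}]
The forcing $\mathbb P=\Col(\om_1,{<}\kappa)$ is countably closed, and in
$V[G]$ we have $\kappa=\om_2$ and $2^{\aleph_0}=\aleph_1$. Let $T$ and
$\mathbf c=(c_\al)_{\al<\kappa}$ in $V[G]$ be as in $(*)$. We may regard the
functions $c_\al$ as taking values in $\om_1$. Then $\mathbf c$ is coded by a
subset of $\kappa$, so in $V$ we can choose a model $M$ as above which
contains $V_\kappa$, $\mathbb P$ and a name for $\mathbf c$. Let $j:M\to N$ be
as above. Then $j(\mathbb P)=\mathbb P\times\mathbb Q$, where
$\mathbb Q=\Col(\om_1,[\kappa,j(\kappa)))$ is countably closed in $V[G]$.

Let $H$ be $\mathbb Q$-generic over $V[G]$. As $j$ fixes the members of
$\mathbb P$, it extends to an elementary embedding of $M[G]$ into
$N[G\times H]$. The $\kappa$th term of $j(\mathbf c)$ is a function
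$c_\infty:\kappa^{<\om}\to\om_1$. Any countable part $z$ of $c_\infty$ belongs
to $V$, since $\mathbb P\times\mathbb Q$ is countably closed. Thus
$z\in V_\kappa$ and $j(z)=z$. Some term of $j(\mathbf c)$ extends $z$, so by
elementarity some $c_\al$ extends $z$. Consequently, in $V[G]$ there is a
$\mathbb Q$-name $\dot c$ for a function from $\kappa^{<\om}$ to $\om_1$,
every countable part of which is forced to be contained in some $c_\al$.

Work in $V[G]$. By recursion on the length of $u\in T$, choose a condition
$q_u\in\mathbb Q$, stronger than those chosen for the initial segments of $u$,
and an ordinal $d(u)<\om_1$ such that $q_u$ forces $\dot c(u)=d(u)$. Let $b$
be a branch of $T$. The conditions $q_{b|l}$ have a common lower bound, which
forces that some $c_\al$ is defined at every $b|l$ and takes the value
$d(b|l)$ there. This statement is absolute, so it is true in $V[G]$. Finally,
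Lemma \ref{namba} gives a subtree $T'$ on which $d(u)$ depends only on $|u|$.
This subtree satisfies the conclusion of $(*)$.
\end{proof}

\end{document}
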